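\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{question}[theo]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\WP}{\textup{\textsf{WP}}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bb}{\mathbf b}
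\newcommand{\ff}{\mathbf f}
\newcommand{\lt}[1]{\langle #1\rangle}

\title{\bfseries Multiple Recurrence Schemes Beyond Weyl Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $k$, which linear recurrence schemes follow from $k$-recurrence. We construct a set of $k$-recurrence that is a set of $\{a_1n,\dots,a_rn\}$-recurrence only when $\{0,a_1,\dots,a_r\}$ lies in an arithmetic progression with $k+1$ terms. In particular, $k$-recurrence does not imply $\{n,(k+1)n\}$-recurrence. The proof rests on a Szemer\'edi theorem with restricted differences, which we deduce from an identity in a product of free groups. We also prove three conjectures of Hern\'andez, showing that the Weyl polynomials separate polynomial recurrence schemes in arbitrary measure-preserving systems.
\end{abstract}

\section{Introduction}

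Furstenberg's multiple recurrence theorem \cite{Fu77} and its polynomial extension by Bergelson and Leibman \cite{BL} show that a set of positive measure returns to itself along any prescribed pattern. This paper studies how the possible return times depend on the pattern. A \emph{family} is a finite nonempty set $P\subseteq\Q[n]$ of nonzero polynomials that map $\Z$ to $\Z$ and vanish at $0$. We write $\bar P=P\cup\{0\}$. A set $R\subseteq\N$ is a \emph{set of $P$-recurrence} if, for every invertible measure-preserving system $(X,\mu,T)$ and every $A$ with $\mu(A)>0$, infinitely many $n\in R$ satisfy
\[
\mu\Big(\bigcap_{p\in\bar P}T^{-p(n)}A\Big)>0 .
\]
When $P=\{n,2n,\dots,kn\}$ one speaks of \emph{$k$-recurrence}.

The comparison of these notions goes back to Furstenberg \cite{Fu81}, who separated $1$-recurrence from $2$-recurrence. Answering a question of Bergelson \cite{Be}, Frantzikinakis, Lesigne, and Wierdl \cite{FLW} separated $k$-recurrence from $(k+1)$-recurrence for all $k$. Bergelson and H\aa land \cite{BH} and Frantzikinakis \cite{Fr} compared $\{n\}$ with $\{p(n)\}$. Recently Hern\'andez \cite{He} solved the problem completely for Weyl systems. He attached to each family $P$ a vector space $\WP(P)$ of \emph{Weyl polynomials}, and proved that $Q$-recurrence implies $P$-recurrence in Weyl systems exactly when $\WP(P)\subseteq\WP(Q)$.

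In general systems this inclusion is not sufficient: Griesmer \cite{Gr} found a set of $2$-recurrence that is not a set of $\{n^2\}$-recurrence. For a \emph{linear} family $P=\{a_1n,\dots,a_rn\}$ one has $\WP(P)=\operatorname{span}\{n,\dots,n^r\}$, so Weyl systems detect only the number of terms. The results above therefore leave the following open.

\begin{question}\label{q1}\leavevmode
\begin{enumerate}
\item[\bf (i)] For which linear families $P$ is every set of $k$-recurrence a set of $P$-recurrence?
\item[\bf (ii)] If every set of $Q$-recurrence is a set of $P$-recurrence, must $\WP(P)\subseteq\WP(Q)$?
\end{enumerate}
\end{question}

We answer both parts. The \emph{length} of the linear family $P=\{a_1n,\dots,a_rn\}$ is
\[
\ell(P)=\frac{\max\{0,a_1,\dots,a_r\}-\min\{0,a_1,\dots,a_r\}}{\gcd(a_1,\dots,a_r)} .
\]
Thus $\ell(P)\le k$ exactly when $\{0,a_1,\dots,a_r\}$ lies in an arithmetic progression with $k+1$ terms. In that case $k$-recurrence implies $P$-recurrence for elementary reasons (Lemma \ref{homothety}). Our main result says that there are no other implications, and that a single set witnesses this.

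\begin{thmx}\label{A}
For every $k\in\N$ there is a set $R\subseteq\N$ with the following property. For every linear family $P$, the set $R$ is a set of $P$-recurrence if and only if $\ell(P)\le k$.
\end{thmx}

The theorem of \cite{FLW} treats families with more than $k$ members. By Theorem \ref{A}, a set of $k$-recurrence can fail already for the two-member family $\{n,(k+1)n\}$. Applying the theorem with $k=\ell(Q)$ gives an invariant of all linear schemes.

\begin{corx}\label{B}
Let $P$ and $Q$ be linear families. If every set of $Q$-recurrence is a set of $P$-recurrence, then $\ell(P)\le\ell(Q)$. Hence a linear scheme implies only finitely many others, up to translation and dilation.
\end{corx}

The obstruction behind Theorem \ref{A} is algebraic. Over a finite field, a polynomial whose exponents form the pattern $P$ can have $\ell(P)$ distinct nonzero roots, however few terms it has. Using the roots of a sparse polynomial in this way is an idea from Yekhanin's locally decodable codes \cite{Ye}, which Bri\"et and Labib \cite{BrL} applied to multiple correlations. The hard part is to prove that the resulting set is a set of $k$-recurrence. This is the content of the next theorem.

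\begin{thmx}\label{C}
Let $k,M\in\N$ and $w\in\Z$. Let $z_0=0,z_1,\dots,z_k$ be integers that are pairwise incongruent modulo each prime divisor of $M$. For every $\delta>0$ there are $N\in\N$ and a finite set $V\subseteq\Z^N$ such that:
\begin{enumerate}
\item modulo $M$, each $d\in V$ has one coordinate equal to $w$ and all its other coordinates in $\{z_0,\dots,z_k\}$;
\item for every measure-preserving $\Z^N$-action and every $A$ with $\mu(A)\ge\delta$, some $d\in V$ satisfies $\mu(A\cap T^{-d}A\cap\dots\cap T^{-kd}A)>0$.
\end{enumerate}
\end{thmx}

The number $k+1$ of permitted residues is optimal (Remark \ref{sharp}). Without the coordinate equal to $w$, the statement is a consequence of the density Hales--Jewett theorem \cite{FK}. For three-term progressions with restricted differences there is also a quantitative theory, due to Bhangale, Khot, and Minzer \cite{BKM}. Our method is qualitative and works for all $k$.

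We now turn to polynomial families. A \emph{multicorrelation sequence along $P$} is a sequence
\[
C(n)=\int\prod_{p\in\bar P}T^{p(n)}f_p\,d\mu,\qquad f_p\in L^\infty(\mu).
\]

\begin{thmx}\label{D}
Let $P$ be a family and let $u\in\R[n]$ with $u\notin\WP(P)+\Q[n]+\R$. Then every multicorrelation sequence $C$ along $P$, in any invertible system, satisfies
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^Ne(u(n))\,C(n)=0 .
\]
\end{thmx}

Taking $u=\alpha h$, with $\alpha$ irrational and $h\notin\WP(P)$ an integer-valued polynomial vanishing at $0$, gives \cite[Conjecture 3.21]{He}. The same method gives the other two conjectures of that paper, \cite[Conjectures 4.15 and 3.22]{He}, and answers Question \ref{q1} (ii).

\begin{corx}\label{E}
Let $P$ and $Q$ be families.
\begin{enumerate}
\item If $\WP(P)\not\subseteq\WP(Q)$, then some set of $Q$-recurrence is not a set of $P$-recurrence.
\item We have $\WP(P)\cap\WP(Q)=\{0\}$ if and only if the following holds: whenever $C$ and $C'$ are multicorrelation sequences along $P$ and $Q$ in two totally ergodic systems, the Ces\`aro mean of $CC'$ is the product of the Ces\`aro means of $C$ and $C'$.
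\end{enumerate}
\end{corx}

Section \ref{s2} collects background. Section \ref{s3} proves Theorem \ref{D} and Corollary \ref{E}, and is independent of what follows it. Section \ref{s4} proves Theorem \ref{C}. Section \ref{s5} deduces Theorem \ref{A} and records what remains open.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$ and $Tf=f\circ T$. Measure spaces are standard. A finitely supported sequence $g=(g_i)_{i\in\N}$ is written $\sum g_ie_i$.

\section{Preliminaries}\label{s2}

\subsection{Basic notions}

\begin{lemma}\label{homothety}
Suppose $\bar P\subseteq\frac uv\bar Q+t$ with $u\in\Z\setminus\{0\}$, $v\in\N$ and $t\in\Q[n]$. Then every set of $Q$-recurrence is a set of $P$-recurrence.
\end{lemma}
\begin{proof}
Since $0\in\bar P$, there is $q_0\in\bar Q$ such that each $p\in\bar P$ satisfies $vp=u(q-q_0)$ for some $q\in\bar Q$. Given $(X,\mu,T)$, let $S$ be the tower map on $X\times\{0,\dots,v-1\}$ with $S^v=T\times\mathrm{id}$. Apply $Q$-recurrence to $S^u$ and $A\times\{0\}$, and translate the intersection by $S^{uq_0(n)}$.
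\end{proof}

\begin{defn}
Let $H$ be a countable abelian group and let $S\subseteq\Z$ be finite. A set $V\subseteq H$ is \emph{$(S,\delta)$-recurrent in $H$} if for every measure-preserving action of $H$ and every $A$ with $\mu(A)\ge\delta$ there is $d\in V$ with $\mu(\bigcap_{p\in S}T^{-pd}A)>0$.
\end{defn}

\begin{lemma}\label{compact}
If $V$ is $(S,\delta)$-recurrent in $H$, then so is a finite subset of $V$. If moreover $V$ lies in a subgroup $H'$, then $V$ is $(S,\delta)$-recurrent in $H'$.
\end{lemma}
\begin{proof}
It suffices to consider shift-invariant measures on $\{0,1\}^H$ and $A=\{x:x(0)=1\}$. Those with $\mu(A)\ge\delta$ form a compact set, and each $d$ defines an open condition on $\mu$. For the second claim, extend an invariant process on $H'$ to $H$ by placing independent copies on the cosets of $H'$.
\end{proof}

\begin{lemma}\label{dhj}
For a finite set $Q$ and $\delta>0$ there are $r\in\N$ and $c>0$ with the following property. For every action of an abelian group $H$, every $A$ with $\mu(A)\ge\delta$, and all $g^1,\dots,g^r\in H^Q$, some nonempty $J\subseteq\{1,\dots,r\}$ satisfies
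\[
\mu\Big(\bigcap_{q\in Q}T^{-\sum_{j\in J}g^j_q}A\Big)\ge c .
\]
\end{lemma}
\begin{proof}
By the density Hales--Jewett theorem \cite{FK}, for large $r$ every subset of $Q^r$ of density at least $\delta/2$ contains a combinatorial line. For $x$ in a set of measure at least $\delta/2$, the set of $(q_j)\in Q^r$ with $T^{\sum_jg^j_{q_j}}x\in A$ has this density. There are fewer than $(|Q|+1)^r$ lines. Take the most popular one, and let $J$ be its set of variable positions.
\end{proof}

\subsection{Characteristic factors and nilmanifolds}

Let $L$ be a connected, simply connected nilpotent Lie group with Lie algebra $\mathfrak l$ and lattice $\Lambda$. The $\Q$-span $\mathfrak l_\Q$ of $\log\Lambda$ is a rational structure on $\mathfrak l$. The points of $\exp(\mathfrak l_\Q)\Lambda$ are called rational. If $\mathfrak h$ is a rational subalgebra and $y$ is rational, then $\exp(\mathfrak h)y$ is a connected subnilmanifold. If $\log\gamma(m)$ is a polynomial with coefficients in $\mathfrak l_\Q$, then $\gamma(m)\Lambda$ is periodic \cite[Appendix A]{GT}. Every ergodic nilsystem is uniquely ergodic and can be realized as the closure of $\{a^m\Lambda:m\in\Z\}$ for some such $L/\Lambda$ and some $a\in L$ \cite{Le1}. Sections \ref{s4} and \ref{s5} do not use the following three results.

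\begin{theo}[{\cite{HK,Le3,Le4}}]\label{nilfactor}
Let $C$ be a multicorrelation sequence along $P$ in an ergodic system, and let $\varepsilon>0$. There is a multicorrelation sequence $C'$ along $P$, defined by continuous functions on a nilsystem factor, with $\limsup_N\frac1N\sum_{n\le N}|C(n)-C'(n)|<\varepsilon$.
\end{theo}

\begin{theo}[{\cite{Le2}}]\label{leibman}
A polynomial sequence $\Z^t\to L$ is well distributed in $L/\Lambda$ if and only if it is well distributed in the torus $L/[L,L]\Lambda$.
\end{theo}

\begin{theo}[{\cite[Theorem A]{OQY}}]\label{conn}
Let $(X,T)$ be a connected minimal nilsystem, and let $P$ be a family with integer coefficients. Then the closure of $\{(T^{p(n)}x)_{p\in\bar P}:x\in X,\ n\in\Z\}$ is connected.
\end{theo}

\begin{remark}\label{connrem}
Theorem \ref{conn} extends to all families. Write $T$ as an affine map $x\mapsto gU(x)$ of some $L/\Lambda$, with $U$ a unipotent automorphism, and choose $b$ with $bP\subseteq\Z[n]$. The $b$-th root of $T$ in $L\rtimes\{U^t:t\in\R\}$ acts on the finite connected cover $L/\bigcap_{0\le j<b}U^{j/b}\Lambda$. It is minimal there by Theorem \ref{leibman}. Apply Theorem \ref{conn} to this root and to $bP$, and project to $X$.
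\end{remark}

\section{The Weyl polynomials in arbitrary systems}\label{s3}

\subsection{Definition and equidistribution}

Let $\mathcal E(P)\subseteq\R[m,n]$ be the span of the polynomials $(m+p(n))^j$, for $p\in\bar P$ and $j\ge1$. Then
\begin{equation}\label{wp}
\WP(P)=\mathcal E(P)\cap\R[n].
\end{equation}
Equivalently, $h\in\WP(P)$ if and only if there are real polynomials $\sigma_p$ with
\begin{equation}\label{wp2}
h(n)=\sum_{p\in P}\big(\sigma_p(m+p(n))-\sigma_p(m)\big).
\end{equation}
This is a restatement of \cite[Proposition 3.13]{He}. The vector $\mathbf v$ there lists the Taylor coefficients of the $\sigma_p$, and its orthogonality condition says that the right side of \eqref{wp2} does not depend on $m$. By \eqref{wp}, the space $\WP(P)$ has a basis in $\Z[n]$.

Fix a $\Q$-linear complement $\W$ of $\Q$ in $\R$. Call a polynomial map $\Phi:\Z^t\to\mathfrak l$ \emph{irrational} if $\Phi(0)=0$ and its coefficients lie in $\W\otimes\mathfrak l_\Q$. The next two lemmas are a qualitative form of the linear irrationality introduced by Altman \cite{Al}.

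\begin{lemma}\label{factor}
For $a\in L$ we can write $a^m=\exp(\Phi(m))\gamma(m)$, where $\Phi$ is irrational and $\log\gamma$ is a polynomial with coefficients in $\mathfrak l_\Q$.
\end{lemma}
\begin{proof}
Start with $\gamma=1$. Write $\log(a^m\gamma(m)^{-1})=\Phi'(m)+\Phi''(m)$, with $\Phi'$ irrational and $\Phi''$ having coefficients in $\mathfrak l_\Q$. Suppose $\Phi''$ takes values in the $j$-th term of the lower central series. Replace $\gamma$ by $\exp(\Phi'')\gamma$. By the Baker--Campbell--Hausdorff formula, the new $\Phi''$ takes values in the $(j+1)$-th term. After finitely many steps it vanishes.
\end{proof}

\begin{lemma}\label{equi}
Let $\Phi:\Z^t\to\mathfrak l$ be irrational, and let $\mathfrak h$ be the smallest rational subalgebra containing its values. For every rational point $y$, the sequence $\exp(\Phi(\mathbf n))y$ is well distributed in $\exp(\mathfrak h)y$ along every coset of every subgroup $r\Z^t$.
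\end{lemma}
\begin{proof}
Let $\eta$ be a nonzero rational functional on $\mathfrak h$ that vanishes on $[\mathfrak h,\mathfrak h]$. Its kernel is a smaller rational subalgebra, so $\eta\circ\Phi\ne0$. This polynomial vanishes at $0$ and has coefficients in $\W$. Hence its restriction to any coset of $r\Z^t$ has an irrational nonconstant coefficient. Apply Weyl's theorem and Theorem \ref{leibman}.
\end{proof}

The point is that $\mathfrak h$ contains the \emph{linear span} of the values of $\Phi$. Linear algebra in $\mathcal E(P)$ is therefore enough to produce invariance of the limit distribution.

\subsection{Polynomial multicorrelation sequences}

\begin{proof}[Proof of Theorem \ref{D}]
By ergodic decomposition and Theorem \ref{nilfactor}, we may assume that $X$ is the closure of $\{a^m\Lambda\}$ and that the $f_p$ are continuous on $L/\Lambda$. By unique ergodicity, $C(n)$ is the Ces\`aro mean in $m$ of $\prod_pf_p(a^{m+p(n)}\Lambda)$.

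Factor $a^m$ as in Lemma \ref{factor}. Write $u=u(0)+u'+u''$, with $u'$ irrational and $u''\in\Q[n]$. By hypothesis $u'\notin\mathcal E(P)$. Consider the irrational map
\[
\Theta(m,n)=\big((\Phi(m+p(n)))_{p\in\bar P},\,u'(n)\big)\in\mathfrak l^{\bar P}\oplus\R .
\]
The coordinates of its first component lie in $\mathcal E(P)$. So every linear functional that vanishes on the values of $\Theta$ vanishes on the summand $\R$. This summand therefore lies in the span of the values, and hence in the associated algebra $\mathfrak h$.

Choose $r$ such that $e(u''(n))$ and all the points $\gamma(m+p(n))\Lambda$ are constant on each coset of $r\Z^2$. On such a coset, Lemma \ref{equi} shows that $((a^{m+p(n)}\Lambda)_p,\,u(n)\bmod1)$ is well distributed for a measure that is invariant under rotations of the last coordinate. Hence $e(u(n))\prod_pf_p(a^{m+p(n)}\Lambda)$ has mean zero on each coset, along all large boxes. Averaging first in $m$ and then in $n$ gives the theorem.
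\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
\textbf{1.} We follow \cite[Proposition 4.16]{He}. Take $h\in\Z[n]$ in $\WP(P)\setminus\WP(Q)$, take $\alpha$ irrational, and put $R=\{n:\|h(n)\alpha\|>1/4\}$. Let $C(n)=\mu(\bigcap_{q\in\bar Q}T^{-q(n)}A)$ with $\mu(A)>0$. By Theorem \ref{D}, the mean of $1_RC$ is half the mean of $C$, which is positive by \cite{BL}. So $R$ is a set of $Q$-recurrence.

Now take $\sigma_p$ as in \eqref{wp2} and divide $\R/\Z$ into arcs of length $1/(4|P|)$. Color $m$ by the list of arcs containing the points $\sigma_p(m)\alpha$. By \eqref{wp2}, no color class contains $\{m+p(n):p\in\bar P\}$ with $n\in R$. Some class has positive upper density, so by Furstenberg's correspondence principle $R$ is not a set of $P$-recurrence.

\textbf{2.} The ``if'' direction follows from the case of Weyl systems \cite[Corollary D]{He}. Assume $\WP(P)\cap\WP(Q)=\{0\}$. By Theorem \ref{nilfactor} we may take both systems to be nilsystems, which are connected by total ergodicity, and all functions to be continuous. Lemma \ref{factor} gives irrational maps $\Phi,\Phi'$ for the two systems. Put
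\[
\Theta(m,n)=(\Phi(m+p(n)))_{p\in\bar P},\qquad\Theta'(m',n)=(\Phi'(m'+q(n)))_{q\in\bar Q},
\]
with associated algebras $\mathfrak h$ and $\mathfrak h'$. If linear functionals satisfy $\eta\circ\Theta(m,n)=\eta'\circ\Theta'(m',n)$, then both sides lie in $\WP(P)\cap\WP(Q)$, so both vanish. Hence the span of the values of $(\Theta,\Theta')$ is the direct sum of the two spans, and its associated algebra is $\mathfrak h\oplus\mathfrak h'$.

By Lemma \ref{equi}, on each coset of a suitable $r\Z^3$ the pair of configurations is well distributed in a product $\exp(\mathfrak h)\by\times\exp(\mathfrak h')\by'$. The finitely many closed orbits $\exp(\mathfrak h)\by$ that occur are pairwise equal or disjoint. Their union is the closure appearing in Theorem \ref{conn}, which is connected by Remark \ref{connrem}. So they coincide, and the same holds for $\mathfrak h'$. The joint limit distribution is thus a product measure, which gives the claim.
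\end{proof}

\section{Recurrence with restricted differences}\label{s4}

In this section we prove Theorem \ref{C}. Fix $k,M,w,z_0,\dots,z_k$ as in its statement. Every prime divisor of $M$ exceeds $k$. Put
\[
Q=\{0,\dots,k\},\qquad G=\Z[1/k!],\qquad D=\{z_0,\dots,z_k\}+MG .
\]
Then $G/MG=\Z/M\Z$. Since $z_1$ is invertible modulo $M$, the set $D$ generates $G$. So does $aD$ whenever $0<|a|\le k$.

\begin{defn}
A \emph{column} is a tuple $(x+qd)_{q\in Q}$ with $x,d\in G$. It is \emph{ordinary} if $d\in D$. Let $F$ be the free group on the symbols $\lt v$, $v\in G\setminus\{0\}$, and put $\lt0=1$. We identify a column $o$ with $(\lt{o_q})_{q\in Q}\in F^Q$. Let $\Gamma\le F^Q$ be the subgroup generated by the ordinary columns.
\end{defn}

Constant columns are ordinary, so $\Gamma$ contains the diagonal of $F^Q$. Let $\cG=\bigoplus_{i\in\N}G$. Let $W\subseteq\cG$ be the set of sequences with one coordinate equal to $w$ and all the others in $D$.

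\begin{prop}\label{algebra}
Every column belongs to $\Gamma$.
\end{prop}

\begin{prop}\label{dynamics}
If the column $s=(qw)_{q\in Q}$ belongs to $\Gamma$, then $W$ is $(Q,\delta)$-recurrent in $\cG$ for every $\delta>0$.
\end{prop}

These two propositions imply Theorem \ref{C}. Indeed, by Lemma \ref{compact} a finite subset of $W$ is $(Q,\delta)$-recurrent. Multiply it by a power of $k!$ that clears its denominators and is congruent to $1$ modulo $M$. This is an automorphism of $\cG$. It yields a $(Q,\delta)$-recurrent set $V$ inside some $\Z^N\le\cG$, and the second part of Lemma \ref{compact} applies.

\subsection{The group generated by the ordinary columns}

\begin{proof}[Proof of Proposition \ref{algebra}]
\emph{Step 1: reduction to an abelian group.} Fix $q\ne q'$, $u\in G$ and $d\in D$. The projection of $\Gamma$ to the coordinates $(q',q)$ contains $(\lt u,\lt u)$ and $(\lt u,\lt{u+(q-q')d})$. So it contains $(1,\lt u^{-1}\lt{u+(q-q')d})$. Since $(q-q')D$ generates $G$ and $\lt0=1$, the projection contains $\{1\}\times F$.

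Let $q_1,\dots,q_k$ be the elements of $Q\setminus\{q\}$, and let $g_1,\dots,g_k\in F$. Choose $\gamma_j\in\Gamma$ equal to $g_j$ at $q$ and to $1$ at $q_j$. The iterated commutator $[\gamma_1,\dots,\gamma_k]$ equals $[g_1,\dots,g_k]$ at $q$ and is trivial elsewhere. Hence $\Gamma$ contains $(F_k)^Q$, where $F_k$ is the $k$-th term of the lower central series of $F$.

Let $\Gamma^*$ be the group generated by all columns. The group $\Gamma^*/(F_k)^Q$ is nilpotent, and a subgroup of a nilpotent group that surjects onto its abelianization is the whole group. It therefore suffices to show that $\mathsf B=\Gamma^*/\Gamma[\Gamma^*,\Gamma^*]$ is trivial. Write $\mathsf B$ additively, and let $\psi(x,d)\in\mathsf B$ be the class of the column $(x+qd)_q$.

\emph{Step 2: a cube relation.} Fix $h=(k!)^{-n}$. Let $C_{-1}(x,d)\in F^Q$ be the column $(x+qd)_q$, and for $j=0,\dots,k$ define
\[
C_j(x,d)=C_{j-1}(x,d)\,C_{j-1}(x-jh,d+h)^{-1}.
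\]
The $j$-th coordinate of $C_{j-1}(x,d)$ depends only on $x+jd$. By induction, $C_j$ is trivial in the coordinates $0,\dots,j$. Thus $C_k=1$.

Consequently the additive map $\Z[t^{\pm1},y^{\pm1}]\to\mathsf B$ given by $t^ay^b\mapsto\psi(ah,bh)$ vanishes on all multiples of $\prod_q(1-t^{-q}y)$. It factors through
\[
\mathcal R=\Z[t^{\pm1}][y]\Big/\prod_{q=0}^k(y-t^q),
\]
which is a free $\Z[t^{\pm1}]$-module with basis $1,y,\dots,y^k$. The map also vanishes on $\Z[t^{\pm1}]y^b$ whenever $bh\in D$. We show that these elements $y^b$ generate $\mathcal R$. As $n$ is arbitrary, this gives $\psi=0$ and completes the proof.

\emph{Step 3: a determinant.} Take integers $b_j\equiv(k!)^nz_j\pmod M$, for $0\le j\le k$. Then $b_jh\in D$, and the $b_j$ are pairwise incongruent modulo each prime divisor of $M$. Evaluating at $y=t^q$ and using Vandermonde's formula, we see that the determinant of $y^{b_0},\dots,y^{b_k}$ in the above basis is
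\[
\Delta=\prod_{i<j}\frac{t^{b_j}-t^{b_i}}{t^j-t^i}=\pm t^{\epsilon}\prod_{\nu\ge1}\Phi_\nu(t)^{\epsilon_\nu}.
\]
Here $\Phi_\nu$ is the cyclotomic polynomial and
\[
\epsilon_\nu=\#\{i<j:\nu\mid b_j-b_i\}-\#\{i<j:\nu\mid j-i\}.
\]
Since $\Delta$ is a Laurent polynomial, all $\epsilon_\nu\ge0$. As $\Delta$ annihilates the quotient of $\mathcal R$ by the $y^{b_j}$, it suffices to find, for each maximal ideal $\mathfrak p$ of $\Z[t^{\pm1}]$, a choice of the $b_j$ with $\Delta\notin\mathfrak p$.

The residue field of $\mathfrak p$ is finite. Let $\pi$ be its characteristic and $m$ the order of $t$ in it. Then $\Phi_\nu\in\mathfrak p$ only if $\nu=m\pi^a$ for some $a\ge0$. Let $M'$ be the largest divisor of $m\pi^k$ coprime to $M$, and require in addition that $b_j\equiv j\pmod{M'}$. For $\nu=m\pi^a$ there are three cases.
\begin{itemize}
\item If $\gcd(\nu,M)>1$, the $b_j$ are distinct modulo $\nu$.
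\item If $\gcd(\nu,M)=1$ and $a>k$, then $\pi^k$ divides $\nu$ and $M'$. As $\pi^k>k$, the $b_j$ are again distinct modulo $\nu$.
\item If $\gcd(\nu,M)=1$ and $a\le k$, then $\nu\mid M'$, so $b_j\equiv j\pmod\nu$.
\end{itemize}
In each case $\epsilon_\nu=0$. Hence $\Delta\notin\mathfrak p$.
\end{proof}

\subsection{A stationary model}

The rest of the section proves Proposition \ref{dynamics}. We first build a joining that every ordinary column preserves. The use of stationary processes indexed by words comes from Furstenberg and Katznelson \cite{FK}.

Let $X=\{0,1\}^{\cG}$ and $f(x)=x(0)$. For $g\in\cG$, $i\in\N$ and $u\in G$, define continuous maps of $X$ by
\[
(T^gx)(v)=x(v+g),\qquad(\theta_{i,u}x)(v)=x(v_1,\dots,v_{i-1},u,v_i,v_{i+1},\dots).
\]
Say that $\phi$ \emph{depends on the first $n$ positions} if it is a function of the values $x(v)$ with $v$ supported in $[1,n]$. Two facts follow from the definitions:
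\begin{align}
\phi\circ\theta_{i,u}&=T^{ue_i}\phi&&\text{if $\phi$ depends on the first $i-1$ positions,}\label{rel1}\\
T^{ve_j}\circ\theta_{i,u}&=\theta_{i,u}\circ T^{ve_{j+1}}&&\text{if }j\ge i.\label{rel2}
\end{align}
For a column $o$, let $\theta_{i,o}$ be the map $\prod_q\theta_{i,o_q}$ of $X^Q$.

\begin{lemma}\label{model}
Suppose that $W$ is not $(Q,\delta)$-recurrent for some $\delta>0$. Then there is a probability measure $\lambda$ on $X^Q$ such that:
\begin{enumerate}
\item all marginals of $\lambda$ equal one $T$-invariant measure $\mu$;
\item $\theta_{i,o}$ preserves $\lambda$ for every $i$ and every ordinary column $o$;
\item $\int\prod_qf(x_q)\,d\lambda>0$;
\item $\int\prod_qT^{qwe_i}f(x_q)\,d\lambda=0$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the action $(Y,\nu,S)$ and the set $A$ witness the failure of recurrence. Fix a probability measure $\tau$ of full support on the countable set of ordinary columns. For a finite $\Sigma\subseteq\N$, let $\mathbf u=(u_q)_q\in\cG^Q$ have independent $\tau$-distributed columns at the positions in $\Sigma$, and zeros elsewhere. Apply Lemma \ref{dhj} to such random tuples on $r$ disjoint blocks of positions, and take expectations. This gives $c'>0$ and arbitrarily large sets $\Sigma$ with
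\begin{equation}\label{positive}
\E\,\nu\Big(\bigcap_qS^{-u_q}A\Big)\ge c'.
\end{equation}

Let $\mathbf a=(a_1<\dots<a_l)$ be a tuple in $\Sigma$ and let $v\in G^l$. Obtain $u_q[\mathbf a,v]$ from $u_q$ by overwriting the entry at $a_j$ with $v_j$, for each $j$. Let $\lambda_{\mathbf a}$ be the law of
\[
\big(1_A(S^{u_q[\mathbf a,v]}y)\big)_{q\in Q,\,v\in G^l},
\]
where $y\sim\nu$ is independent of $\mathbf u$. Its marginals on $\{0,1\}^{G^l}$ are equal and shift invariant. By Ramsey's theorem and compactness, we can find sets $\Sigma_n$ satisfying \eqref{positive} and subsets $\Sigma_n'$ with $|\Sigma_n'|\to\infty$, such that for each $l$ the measures $\lambda_{\mathbf a}$ converge to a limit $\lambda^{(l)}$, uniformly over the $l$-tuples $\mathbf a$ in $\Sigma'_n$.

We claim that $\theta_{i,o}$ maps $\lambda^{(l+1)}$ to $\lambda^{(l)}$ when $i\le l+1$ and $o$ is ordinary. Fix a cylinder set $E$. Choose an $l$-tuple $\mathbf a$ in $\Sigma_n'$ such that the number of elements of $\Sigma'_n$ in each of its $l+1$ gaps tends to infinity. Let $p(\mathbf u)\in[0,1]$ be the conditional probability of $E$ given $\mathbf u$, so that $\E p=\lambda_{\mathbf a}(E)$. For $a$ in the $i$-th gap,
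\[
\lambda_{\mathbf a\cup\{a\}}(\theta_{i,o}^{-1}E)=\E(p\mid\text{the column at $a$ is }o).
\]
The columns are independent, so Bessel's inequality gives
\[
\sum_a\tau(o)\big|\lambda_{\mathbf a\cup\{a\}}(\theta_{i,o}^{-1}E)-\lambda_{\mathbf a}(E)\big|^2\le1 .
\]
Hence the difference tends to $0$ for a suitable $a\in\Sigma_n'$ in that gap, which proves the claim.

The case $i=l+1$, $o=0$ shows that the $\lambda^{(l)}$ are the projections of one measure $\lambda$ on $X^Q$. It satisfies 1 and 2, and 3 follows from \eqref{positive}. Finally, the exponents $u_q[\mathbf a,qwe_i]$ have the form $g+qd$ with $d\in W$. So the event in 4 is null for every $\lambda_{\mathbf a}$ with $l\ge i$.
\end{proof}

From now on we assume that such a measure $\lambda$ exists, and we show that this forces $s\notin\Gamma$. Functions are real valued. Constant columns are ordinary, so each $\theta_{i,u}$ preserves $\mu$. By \eqref{rel1} and approximation,
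\begin{equation}\label{close}
\lim_{i\to\infty}\|\phi\circ\theta_{i,u}-T^{ue_i}\phi\|_2=0\qquad\text{for all }\phi\in L^2(\mu).
\end{equation}

\subsection{Characteristic factors}

We adapt the compact extensions of Furstenberg \cite{Fu77} and Zimmer \cite{Zi}. Fix a translation-invariant mean $\mm$ on $\N$. For bounded sequences in an $L^2$ space, write $\phi_i\approx\phi_i'$ if $\mm_i\|\phi_i-\phi'_i\|_2=0$.

\begin{defn}
A \emph{frame} over a $\sigma$-algebra $\mathcal Y$ is a function $\ff\in L^2(\mu;\R^r)$ such that, for each $v\in G$, there are $\mathcal Y$-measurable maps $\rho_i(v):X\to O(r)$ with
\[
T^{ve_i}\ff\approx\rho_i(v)\ff .
\]
We always take $\rho_i(0)=1$. Let $\cZ_0$ be trivial, and let $\cZ_j$ be generated by the frames over $\cZ_{j-1}$.
\end{defn}

By induction, the $\cZ_j$ increase and are $T$-invariant. By \eqref{rel2} and the invariance of $\mm$, the composition of a frame over $\mathcal Y$ with $\theta_{i,u}$ is a frame over $\theta_{i,u}^{-1}\mathcal Y$. Hence $\theta_{i,u}^{-1}\cZ_j\subseteq\cZ_j$. If $\ff$ is a frame, then so is $\ff/(1+|\ff|)$. Thus $\cZ_j$ is generated, modulo null sets, by countably many frames with values in unit balls.

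Let $\mathcal O_n$ be the set of $h\in\cG$ whose coordinates all lie in $D$ and whose first $n$ coordinates vanish.

\begin{lemma}\label{wm}
Let $j\ge1$, and let $\phi$ be bounded with $\E(\phi|\cZ_j)=0$. Let $0<|a|\le k$, $n\in\N$ and $\varepsilon>0$. There is a finitely supported distribution on $\mathcal O_n$ such that, for independent samples $h,h'$,
\[
\E_{h,h'}\big\|\E(T^{ah}\phi\cdot T^{ah'}\phi\,|\,\cZ_{j-1})\big\|_2^2<\varepsilon .
\]
\end{lemma}
\begin{proof}
Assume $|\phi|\le1$, and let $\mu=\int\mu_y$ be the disintegration over $\cZ_{j-1}$. We work in $L^2$ of the relative product $X\times_{\cZ_{j-1}}X$, where the left side equals $\|\E_hT^{ah}(\phi\otimes\phi)\|_2^2$. So we must show that $0$ lies in the closed convex hull $\mathcal C$ of $\{T^{ah}(\phi\otimes\phi):h\in\mathcal O_n\}$.

Fix positive weights $\omega_d$, $d\in D$, with sum $1$. The contraction $\Theta=\sum_d\omega_d\,\mm_iT^{ade_i}$, defined weakly, maps $\mathcal C$ into itself. By the mean ergodic theorem, the orthogonal projection $H$ of $\phi\otimes\phi$ onto the fixed space of $\Theta$ lies in $\mathcal C$. We have
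\[
\sum_d\omega_d\,\mm_i\|T^{ade_i}H-H\|_2^2=2\|H\|_2^2-2\langle\Theta H,H\rangle=0 .
\]
Since $aD$ generates $G$, it follows that $T^{ve_i}H\approx H$ for all $v\in G$.

Like every element of $\mathcal C$, the kernel $H$ is a field of positive operators $H_y$ on $L^2(\mu_y)$ of trace at most $1$. For almost every $\eta>0$, the number $\eta$ is almost surely not an eigenvalue of $H_y$. Fix such an $\eta$, and let $\Pi_y$ be the spectral projection of $H_y$ for $(\eta,\infty)$. Its rank is at most $r=\lceil1/\eta\rceil$. The spectral projection is continuous at $H_y$ in Hilbert--Schmidt norm, so $T^{ve_i}\Pi\approx\Pi$.

Let $\ff\in L^2(\mu;\R^r)$ be a measurable choice of orthonormal bases of the ranges of the $\Pi_y$, padded with zeros. Two such padded bases differ by a matrix in $O(r)$, up to an error $O_r(1)$ times the Hilbert--Schmidt distance between their projections. Hence $\ff$ is a frame over $\cZ_{j-1}$. It follows that $\Pi_y\phi=0$ almost surely. Letting $\eta\to0$ gives $H_y\phi=0$, and so $\|H\|_2^2=\langle H,\phi\otimes\phi\rangle=0$.
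\end{proof}

\begin{lemma}\label{char}
Let $J\subseteq Q$ with $|J|=j+1$, let $q\in J$, and let $|\phi_p|\le1$ for $p\in J$. Then
\[
\Big|\int\prod_{p\in J}\phi_p(x_p)\,d\lambda\Big|\le\|\E(\phi_q|\cZ_j)\|_2 .
\]
\end{lemma}
\begin{proof}
The case $j=0$ is clear. For $j\ge1$, linearity in $\phi_q$ reduces us to showing that the integral $I$ vanishes when $\E(\phi_q|\cZ_j)=0$. Choose $q'\in J\setminus\{q\}$.

For $h\in\mathcal O_n$, each column $((p-q')h_i)_{p\in Q}$ is ordinary. Suppose first that the $\phi_p$ depend on the first $n$ positions. Apply \eqref{rel1} and Lemma \ref{model}(2) at the positions $n+1,n+2,\dots$ in turn. This shows that $I$ is unchanged when each $\phi_p$ is replaced by $T^{(p-q')h}\phi_p$. For general $\phi_p$, the change tends to $0$ as $n\to\infty$, uniformly in $h\in\mathcal O_n$.

The function $\phi_{q'}$ is not moved by this replacement. Average over $h$ and remove $\phi_{q'}$ by the Cauchy--Schwarz inequality. The induction hypothesis for $J\setminus\{q'\}$ then gives
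\[
I^2\le\E_{h,h'}\big\|\E(T^{(q-q')h}\phi_q\cdot T^{(q-q')h'}\phi_q\,|\,\cZ_{j-1})\big\|_2+o_{n\to\infty}(1).
\]
By Lemma \ref{wm}, $I=0$.
\end{proof}

\subsection{Inverting the letters}

The maps $\theta_{i,v}$ are not invertible, so the identity $s\in\Gamma$ cannot be applied to them directly. On the factors $\cZ_j$ we will replace them, in the limit, by a configuration of random points indexed by $F$.

Let $X_0$ be a point. Using countably many generating frames, realize $\cZ_j$ on $X_j=X_{j-1}\times B_j$, where $B_j$ is a countable product of Euclidean unit balls. The corresponding product $K_j$ of orthogonal groups is compact and acts on $B_j$. The measures $\mu,\lambda$ and the maps $T^g,\theta_{i,v}$ descend to $X_j$ and $X_j^Q$, and we keep the same symbols for them.

Fix $j\ge1$ and write points of $X_j^Q$ as $\bx=(\by,\bb)$, with $\by\in X_{j-1}^Q$ and $\bb\in B_j^Q$. Let $\lambda_\by$ be the conditional law of $\bb$ given $\by$. For a bounded Borel function $\Psi$ on $X_j^Q$, put $\overline\Psi(\by)=\int\Psi(\by,\bb)\,d\lambda_\by(\bb)$. The frames provide $\rho_i(v,y)\in K_j$ for $y\in X_{j-1}$. For a column $o$ put $\rho_i(o,\by)=(\rho_i(o_q,y_q))_q$. By \eqref{close}, every coordinate of $\bb$ satisfies
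\begin{equation}\label{e1}
\bb\circ\theta_{i,o}\approx\rho_i(o,\by)\,\bb\qquad\text{in }L^2(\lambda).
\end{equation}

\begin{lemma}\label{cond}
For every ordinary column $o$ and every bounded Borel function $\Psi$ on $X_j^Q$,
\begin{equation}\label{e2}
\overline{\Psi\circ\theta_{i,o}}\approx\overline\Psi\circ\theta_{i,o}\qquad\text{in }L^2(\lambda).
\end{equation}
\end{lemma}
\begin{proof}
Both sides are $L^2$-contractions of $\Psi$, because $\theta_{i,o}$ preserves $\lambda$. Factors depending only on $\by$ pull out of both sides in the same way. By density it suffices to treat the coordinates of a tensor product $\mathbf p$ of finitely many of the frames, each evaluated at one of the points $x_q$.

By \eqref{e1}, $\mathbf p\circ\theta_{i,o}\approx R_i\mathbf p$ for orthogonal matrices $R_i$ depending only on $\by$. So $\|\overline{\mathbf p\circ\theta_{i,o}}\|_2-\|\overline{\mathbf p}\|_2$ is zero in $\mm$-mean. On the other hand, $\overline{\mathbf p}\circ\theta_{i,o}$ is the conditional expectation of $\overline{\mathbf p\circ\theta_{i,o}}$ on the smaller $\sigma$-algebra generated by $\theta_{i,o}\by$. Its norm is exactly $\|\overline{\mathbf p}\|_2$. Pythagoras' theorem gives \eqref{e2}.
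\end{proof}

\begin{lemma}\label{freeze}
Let $j\ge0$. Let $\mathcal F$ be a countable set of bounded Borel functions on $X_j^Q$, and let $\mathcal N$ be a countable set of sequences $\epsilon_i\approx0$ in $L^2(\lambda)$. There is an infinite set $I\subseteq\N$ along which every sequence in $\mathcal N$ tends to $0$ almost everywhere, with the following property. On some probability space there are random indices $i_1<i_2<\cdots$ in $I$ and random points $x_{q,g}\in X_j$, for $q\in Q$ and $g\in F$, such that the tuples $\bx_\gamma=(x_{q,\gamma_q})_{q\in Q}$ satisfy:
\begin{enumerate}
\item[(a)] $\bx_\gamma$ has law $\lambda$ for every $\gamma\in\Gamma$;
\item[(b)] $\Psi(\theta_{i_m,o}\bx_\gamma)\to\Psi(\bx_{o\gamma})$ almost surely as $m\to\infty$, for all $\Psi\in\mathcal F$, all $\gamma\in\Gamma$ and all ordinary $o$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$ we need only find $I$. Choose its $m$-th element so that the first $m$ sequences of $\mathcal N$ have norm at most $2^{-m}$ there.

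Let $j\ge1$. For each $\Psi\in\mathcal F$ and $n\in\N$, choose a finite sum $\Psi_n=\sum_la_l(\by)\psi_l(\bb)$, with $a_l$ bounded Borel and $\psi_l$ continuous, such that $E_{\Psi,n}=|\Psi-\Psi_n|$ has integral at most $1/n$. Let $\mathcal C$ be a countable dense subset of $C(B_j^Q)$. Apply the induction hypothesis with the following data:
\begin{itemize}
\item the functions $a_l$, the functions $\overline{E_{\Psi,n}}$, and the functions $\overline\psi$ for $\psi\in\mathcal C$;
\item the set $\mathcal N$, enlarged by the errors in \eqref{e1} and by the errors in \eqref{e2} for the functions $E_{\Psi,n}$ and $\psi\in\mathcal C$, for all ordinary $o$.
\end{itemize}
We obtain $I$, random indices $i_m$, and random points $y_{q,g}\in X_{j-1}$. Let $\mathcal D$ be the $\sigma$-algebra they generate. Each $y_{q,g}$ has law $\mu$, since $\Gamma$ contains the diagonal.

\emph{Construction.} The group $K_j$ is compact and metrizable. So we can pass to a $\mathcal D$-measurable subsequence of $(i_m)$ along which the limits
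\[
\rho(q,v,g)=\lim_m\rho_{i_m}(v,y_{q,g})
\]
exist for all the countably many triples $(q,v,g)$. Almost sure limits are unaffected by this passage. Because $F$ is free and $\rho(q,0,g)=1$, there are unique elements $\varrho_{q,g}\in K_j$ with
\[
\varrho_{q,1}=1,\qquad\varrho_{q,\lt vg}=\rho(q,v,g)\,\varrho_{q,g}\qquad(v\in G,\ g\in F).
\]
Conditionally on $\mathcal D$, sample $(b_q)_q$ from $\lambda_{\by_1}$, and put $x_{q,g}=(y_{q,g},\varrho_{q,g}b_q)$. Write $\bx_\gamma=(\by_\gamma,\bb_\gamma)$ and $\rho(o,\gamma)=(\rho(q,o_q,\gamma_q))_q$. Then $\bb_{o\gamma}=\rho(o,\gamma)\bb_\gamma$.

\emph{Proof of (a).} Let $\gamma\in\Gamma$, let $o$ be ordinary, and let $\psi\in\mathcal C$. Since $\by_\gamma$ has law $\lambda$, the errors in \eqref{e1} and \eqref{e2} tend to $0$ along $I$ over the point $\by_\gamma$, almost surely. Using \eqref{e1}, then \eqref{e2}, and then (b) at level $j-1$, we get
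\[
\int\psi(\rho(o,\gamma)\bb)\,d\lambda_{\by_\gamma}(\bb)
=\lim_m\overline{\psi\circ\theta_{i_m,o}}(\by_\gamma)
=\lim_m\overline\psi(\theta_{i_m,o}\by_\gamma)
=\overline\psi(\by_{o\gamma}).
\]
So the invertible map $\rho(o,\gamma)$ sends $\lambda_{\by_\gamma}$ to $\lambda_{\by_{o\gamma}}$. Therefore $\bb_\gamma$ has conditional law $\lambda_{\by_\gamma}$ given $\mathcal D$ if and only if $\bb_{o\gamma}$ has conditional law $\lambda_{\by_{o\gamma}}$. This holds for $\gamma=1$, and hence for all $\gamma\in\Gamma$. Property (a) follows.

\emph{Proof of (b).} By \eqref{e1} and (b) at level $j-1$, we have $\Psi_n(\theta_{i_m,o}\bx_\gamma)\to\Psi_n(\bx_{o\gamma})$ almost surely. Since $i_m$ is $\mathcal D$-measurable, \eqref{e2} and (b) at level $j-1$ also give
\[
\E\big(E_{\Psi,n}(\theta_{i_m,o}\bx_\gamma)\,\big|\,\mathcal D\big)=\overline{E_{\Psi,n}\circ\theta_{i_m,o}}(\by_\gamma)\longrightarrow\overline{E_{\Psi,n}}(\by_{o\gamma}).
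\]
The limit has expectation at most $1/n$, and so does $E_{\Psi,n}(\bx_{o\gamma})$ by (a). Hence
\[
\limsup_m\E\big|\Psi(\theta_{i_m,o}\bx_\gamma)-\Psi(\bx_{o\gamma})\big|\le2/n
\]
for every $n$. Thus the convergence in (b) holds in $L^1$. There are only countably many triples $(\Psi,\gamma,o)$, so it holds almost surely along a subsequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dynamics}]
Suppose that $s\in\Gamma$ and that the conclusion fails. Take $\lambda$ from Lemma \ref{model}, and put $\tilde f=\E(f|\cZ_k)$, a function on $X_k$ with values in $[0,1]$. By Lemma \ref{char} and the $T$-invariance of $\cZ_k$,
\begin{equation}\label{contra}
\int\prod_q\tilde f(x_q)\,d\lambda>0,\qquad\int\prod_qT^{qwe_i}\tilde f(x_q)\,d\lambda=0\quad\text{for all }i .
\end{equation}
Apply Lemma \ref{freeze} with $j=k$. Let $\mathcal F$ consist of the functions $\tilde f(x_q)$. Let $\mathcal N$ consist of the sequences $T^{qwe_i}\tilde f(x_q)-\tilde f(\theta_{i,qw}x_q)$, which qualify by \eqref{close}. For each $q$, use (b) with $\gamma=1$ and the constant column $(qw,\dots,qw)$. This gives
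\[
T^{qwe_{i_m}}\tilde f(x_{q,1})\longrightarrow\tilde f(x_{q,\lt{qw}})\qquad\text{almost surely.}
\]
Since $\bx_1$ has law $\lambda$, the second part of \eqref{contra} shows that the product over $q$ of the left sides vanishes almost surely. So $\prod_q\tilde f(x_{q,\lt{qw}})=0$ almost surely. But $(x_{q,\lt{qw}})_q=\bx_s$ has law $\lambda$, because $s\in\Gamma$. This contradicts the first part of \eqref{contra}.
\end{proof}

\section{Linear recurrence schemes}\label{s5}

\subsection{Sparse polynomials with many roots}

Call a finite set $S\subseteq\Z$ \emph{primitive} if $\min S=0$ and $\gcd S=1$. By Lemma \ref{homothety}, every linear family $P$ has the same sets of recurrence as $\{pn:p\in S\setminus\{0\}\}$, for a primitive $S$ with $\max S=\ell(P)$.

\begin{prop}\label{roots}
Let $S$ be primitive with $E=\max S\ge2$, and let $B\in\N$. There are a finite field $K$, an element $\zeta\in K^*$ of order $M$, and integers $z_0=0,z_1,\dots,z_{E-1}$ such that:
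\begin{enumerate}
\item every prime divisor of $M$ exceeds $B$, and the $z_j$ are pairwise incongruent modulo it;
\item the polynomial $c(y)=\prod_j(y-\zeta^{z_j})$ has the form $\sum_{p\in S}c_py^p$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal X$ be the variety of tuples $(\alpha_1,\dots,\alpha_E)$ of distinct nonzero numbers such that $\prod(y-\alpha_j)$ has all its exponents in $S$. It is invariant under permutations and under scaling. It is an \'etale Galois cover of a nonempty open set in the space of monic polynomials with exponents in $S$. So it is smooth of dimension $n=|S|-1\ge2$.

Since $\gcd S=1$, the map $y\mapsto[y^p]_{p\in S}$ is birational onto a nondegenerate curve of degree $E$ in $\mathbb P^n$. In characteristic zero, the monodromy group of the general hyperplane section of an irreducible curve is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. Hence $\mathcal X$ is geometrically irreducible. By the Bertini--Noether theorem it remains so modulo a large prime, which we now fix. Let $\overline\F$ be the algebraic closure of this prime field.

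\emph{The $\alpha_j$ are multiplicatively independent modulo constants.} Suppose $\prod\alpha_j^{m_j}$ is constant on $\mathcal X$. Scaling shows that $\sum m_j=0$. If $m_i\ne m_j$, then applying the transposition of $i$ and $j$ shows that $\alpha_i/\alpha_j$ is constant. By symmetry all the ratios are constant, which contradicts $n\ge2$. So all $m_j=0$.

\emph{A Kummer cover.} The group $\overline\F(\mathcal X)^*/\overline\F^*$ embeds in the divisor group of a normal projective model of $\mathcal X$. So the saturation of the subgroup generated by the $\alpha_j$ is free of rank $E$. Let $\beta_1,\dots,\beta_E$ represent a basis; they are units on $\mathcal X$. The group $\overline\F^*$ is divisible, so after rescaling the $\beta_i$, each $\alpha_j$ is exactly a monomial in them. Choose a finite field $\F_q$ over which the $\beta_i$ are defined. By saturation, the $\beta_i$ are independent modulo $(q-1)$-th powers. Hence the cover $\mathcal Y\to\mathcal X$ given by $u_i^{q-1}=\beta_i$ is geometrically irreducible. It is defined over $\F_q$.

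\emph{Counting points.} Let $s>q$ be a large prime. Put $K=\F_{q^s}$ and $M=(q^s-1)/(q-1)$. At every point of $\mathcal Y(K)$ the $\alpha_j$ are $(q-1)$-th powers, so they lie in the cyclic group $\mu_M\le K^*$ of order $M$. By the Lang--Weil estimate \cite{LW}, $|\mathcal Y(K)|\ge\frac12q^{sn}$.

A prime $r\mid M$ cannot divide $q-1$, since then $r\mid s$. So $q$ has order $s$ modulo $r$, and $r>s$. There are at most $s\log q/\log s$ such primes, which gives $\sum_{r\mid M}1/r\le\log q/\log s$.

For $i\ne j$ the function $\alpha_i/\alpha_j$ is nonconstant on $\mathcal Y$. Each of its fibers has $O(q^{s(n-1)})$ points over $K$, with a constant independent of $s$ and of the fiber. So the number of points at which $\alpha_i/\alpha_j\in\mu_{M/r}$, for some $i\ne j$ and some prime $r\mid M$, is $O(q^{sn}/\log s)$. For large $s>B$ we can choose a point avoiding all these conditions. Let $\zeta$ generate $\mu_M$ and define $z_j$ by $\zeta^{z_j}=\alpha_{j+1}/\alpha_1$.
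\end{proof}

Given these data, define $\phi:\Z^N\to K$ by $\phi(x)=\sum_i\zeta^{x_i}$. Then
\begin{equation}\label{obstruction}
\sum_{p\in S}c_p\,\phi(x+pd)=\sum_{i=1}^N\zeta^{x_i}c(\zeta^{d_i}).
\end{equation}
If exactly one coordinate of $d$ has $c(\zeta^{d_i})\ne0$, then the right side is nonzero for every $x$. As $\sum c_p=c(1)=0$, the function $\phi$ is then not constant on $x+Sd$. The number $|K|$ of colors does not depend on $N$.

\begin{remark}\label{sharp}
Theorem \ref{C} is false with $k$ permitted residues in place of $k+1$. Let $M>k$ be prime, let $\zeta$ have order $M$ in a finite field, and let $w,z_0=0,\dots,z_{k-1}$ be distinct modulo $M$. Then \eqref{obstruction} applies with $S=\{0,\dots,k\}$ and $c(y)=\prod_{j<k}(y-\zeta^{z_j})$. A largest color class of $\phi$ in $(\Z/M\Z)^N$ is a counterexample.
\end{remark}

\subsection{The schemes implied by $k$-recurrence}

The last step assembles finite pieces at separate scales, in the manner of K\v r\'\i\v z \cite{Kr} and Griesmer \cite{Gr}.

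\begin{proof}[Proof of Theorem \ref{A}]
Enumerate as $S_1,S_2,\dots$ the primitive sets whose maximum exceeds $k$. Apply Proposition \ref{roots} to each $S_m$ in turn. This gives $K_m,\zeta_m,M_m$ and $c_m(y)=\sum_{p\in S_m}c_{m,p}y^p$. We can arrange that the $M_m$ are pairwise coprime and that $M_m>\max S_m$. Keep the exponents $z_{m,0}=0,\dots,z_{m,k}$ of $k+1$ roots of $c_m$, and choose $w_m$ with $c_m(\zeta_m^{w_m})\ne0$.

For each $j$, combine the data for $m\le j$ by the Chinese remainder theorem. Apply Theorem \ref{C} with $M=M_1\cdots M_j$ and $\delta=1/j$. We obtain a finite set $V_j\subseteq\Z^{N_j}$ that is $(\{0,\dots,k\},1/j)$-recurrent. Moreover, for each $d\in V_j$ and each $m\le j$,
\begin{equation}\label{one}
c_m(\zeta_m^{d_i})\ne0\quad\text{for exactly one index }i .
\end{equation}
Let $L_j\in\N$ bound all the numbers $|pd_i|$ with $d\in V_j$, $p\in S_m$ and $m\le j$. Put
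\[
B_j=2^{j+2}N_jL_j,\qquad b_1=1,\qquad b_{j+1}=b_jB_j^{N_j},
\]
and define
\[
R_j=\Big\{b_j\sum_{i=1}^{N_j}d_iB_j^{i-1}:d\in V_j\Big\},\qquad R=\bigcup_j\{|n|:n\in R_j\}.
\]

\emph{Recurrence.} The set $R_j$ is the image of $V_j$ under a homomorphism $\Z^{N_j}\to\Z$. So it is $(\{0,\dots,k\},1/j)$-recurrent in $\Z$. By \eqref{one} we have $0\notin V_j$, so the elements of $R_j$ have absolute value at least $b_j$. Arithmetic progressions are symmetric, and therefore $R$ is a set of $k$-recurrence. By Lemma \ref{homothety}, it is a set of $P$-recurrence whenever $\ell(P)\le k$.

\emph{Nonrecurrence.} Fix $m$, and let $J\ge m$. Every $x\in\Z/b_{J+1}\Z$ has a unique expansion
\[
x=\sum_{j\le J}b_j\sum_{i\le N_j}x_{j,i}B_j^{i-1},\qquad0\le x_{j,i}<B_j .
\]
Call $x$ \emph{good} if $L_j\le x_{j,i}<B_j-L_j$ for all $j$ and $i$. The proportion of $x$ that are not good is at most $\sum_j2N_jL_j/B_j\le1/2$. Color $x$ by
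\[
\phi(x)=\sum_{j=m}^J\sum_{i\le N_j}\zeta_m^{x_{j,i}}\in K_m .
\]
Let $x$ be good, and let $n\in R_j$ come from $d\in V_j$, where $m\le j\le J$. For $p\in S_m$, adding $pn$ to $x$ adds $pd_i$ to the digit $x_{j,i}$ and produces no carries. By \eqref{obstruction}, \eqref{one} and $c_m(1)=0$,
\[
\sum_{p\in S_m}c_{m,p}\,\phi(x+pn)=\sum_i\zeta_m^{x_{j,i}}c_m(\zeta_m^{d_i})\ne0 .
\]
So the good elements of a single color contain no set $x+S_mn$ with $n\in R_m\cup\dots\cup R_J$. For some color they have density at least $\delta_m=1/(2|K_m|)$, which does not depend on $J$.

By Lemma \ref{compact}, the set $\bigcup_{j\ge m}R_j$ is not $(S_m,\delta_m)$-recurrent. Let $(X,\mu,T)$ and $A$ witness this. For the transformation $T\times T^{-1}$ and the set $A\times A$, the intersection along $S_mn$ is null whenever $n$ or $-n$ lies in $\bigcup_{j\ge m}R_j$. This covers all but finitely many $n\in R$. Hence $R$ is not a set of $P$-recurrence for any linear family $P$ with $\ell(P)>k$.
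\end{proof}

Theorem \ref{A} is a complete classification when the first scheme is $k$-recurrence and the second is linear. For arbitrary pairs of families, Corollaries \ref{B} and \ref{E} give only necessary conditions. For instance, they do not compare $\{n,2n,5n\}$ with $\{n,3n,5n\}$. We have not been able to decide the following.

\begin{question}
Is Lemma \ref{homothety} the only source of implications between polynomial recurrence schemes?
\end{question}

\end{document}
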